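# Exact thermodynamic relations for slow processes in an aging glass beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work done on the spherical $p$-spin glass ($p\ge3$) by an infinitely slow change of the external field $H$ is derived at finite amplitude from the exact mean-field equations of motion. We assume neither linear response, nor a generalized fluctuation-dissipation theorem (FDT), nor a scaling form of the correlation. We treat the aging regime in the low-temperature limit. The energy and the magnetization depend on the history only through one variable $\rho\le1$. This variable cannot decrease while $H>0$, and the released heat obeys the Clausius relation $dQ=\Theta\,d\rho$ with $\Theta\propto H^{p/(p-1)}$. A principle of minimum work follows, for operations of any speed and with an explicit state function. A sample prepared by slowly lowering a strong field attains this minimum on every slow path at positive field, so that its work is exactly path-independent. A slow loop costs no work if and only if the magnetization is proportional to $H^{1/(p-1)}$ along it. Hence a bounded susceptibility alone forces path dependence, with an explicit lower bound on its size.

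## I. INTRODUCTION

A glass below its transition temperature keeps evolving on every accessible time scale. Its two-time correlation depends on its age, and its response violates the FDT. The standard solvable example is the spherical $p$-spin model [1,2], where the violation is described by one effective temperature [3].

In equilibrium thermodynamics, the work in an infinitely slow isothermal process is the change of a state function, and no other process costs less. Kawasaki [4] asked what remains of these statements under aging. He found that when the measurement time is comparable to the waiting time, the slow work in single-correlation-scale systems such as the $p$-spin model depends on the path of the field. His argument takes the amplitude of the field change to zero first, and it assumes the generalized FDT and a scaling form of the correlation. He left the extension beyond linear response open, and he pointed out that the history should enter as a state variable.

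Later work has not supplied this extension, to our knowledge. The $p$-spin model in a constant field was solved with an aging ansatz [5], and oscillating fields were studied numerically [6]. The recent classification of zero-temperature aging states in mixed models also rests on an ansatz [7].

The published results that need no ansatz concern a fixed Hamiltonian. Sellke [8] proved that low-temperature dynamics in zero field reaches the threshold energy of Ref. [1]. Huang and Sellke showed that the dynamics cannot pass an explicit algorithmic threshold [9], which specially designed algorithms attain [10]. They also showed that it finds no strictly stable minimum in zero field, and they left the case of a weak field open [11].

We show that at low temperature the thermodynamics of slow processes can be derived at any amplitude without an ansatz. The driven system stays marginally stable below a critical field. Combined with the homogeneity of the Hamiltonian, this gives an equation of state, and the first law then has an integrating factor. The resulting variable $\rho$ is the history variable asked for in Ref. [4]. It expresses the slow work on every path, and it decides when that work is path-dependent.

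Section II defines the process. The equation of state is derived in Sec. III. Section IV contains the Clausius relation and the principle of minimum work. In Sec. V we apply them to field-annealed and zero-field-cooled samples. Section VI summarizes the results and states what remains unproved. Three elementary estimates are derived in the Appendix.

## II. AN ISOTHERMAL PROCESS OF FINITE AMPLITUDE

### A. The model

Let $p\ge3$ and $k=p-1$. The spins satisfy $\sum_i\sigma_i^2=N$, and the Hamiltonian is $\mathcal H=\mathcal H_J-H(t)\sum_i\sigma_i$. Here $\mathcal H_J$ is a homogeneous Gaussian polynomial of degree $p$ with covariance

$$\overline{\mathcal H_J(\sigma)\mathcal H_J(\sigma')}=\frac{N}{pk}\left(\frac{\sigma\cdot\sigma'}{N}\right)^p .$$

The spins start from a random configuration at time 0 and obey Langevin dynamics at temperature $T\le1$, with $k_B=1$. The field has bounded variation and lies in a fixed interval $[0,H_{\max}]$. Constants depending only on $p$ and $H_{\max}$ are denoted by $K$.

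The limit $N\to\infty$ is always taken first, and we use its standard description [1,2,6,12]. For $t>t'$, the response $R$, the correlation $C$, the magnetization $M$ and the Lagrange multiplier $\mu$ satisfy

$$\partial_tR(t,t')=-\mu(t)R(t,t')+\int_{t'}^tdu\,C(t,u)^{p-2}R(t,u)R(u,t'),\tag{2.1}$$

$$\begin{aligned}\partial_tC(t,t')={}&-\mu(t)C(t,t')+\int_0^tdu\,C(t,u)^{p-2}R(t,u)C(u,t')\\&+\frac1k\int_0^{t'}du\,C(t,u)^kR(t',u)+H(t)M(t'),\end{aligned}\tag{2.2}$$

$$M(t)=\int_0^tdu\,R(t,u)H(u),\tag{2.3}$$

$$\mu(t)=T+\frac pk\int_0^tdu\,C(t,u)^kR(t,u)+H(t)M(t),\tag{2.4}$$

with $C(t,t)=R(t,t^-)=1$. Equation (2.3) is exact at any amplitude, because $R$ is the response in the presence of the field.

As long as $C>0$, Eqs. (2.1) and (2.3) give $R>0$ and $M\ge0$. Equation (2.2) then gives $\partial_tC\ge-\mu C$, so $C$ never vanishes. Thus $0<C\le1$, $R>0$ and $0\le M\le1$ at all times.

The multiplier equals $T-N^{-1}\langle\sigma\cdot\partial_\sigma\mathcal H\rangle$. Euler's theorem therefore relates it to the energy per spin $e$:

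$$p\,e=T-\mu-kHM.\tag{2.5}$$

### B. Work, heat and the slow process

The work done on the sample and the heat released to the bath, both per spin, are

$$W(t)=-\int_0^tM\,dH,\qquad Q(t)=W(t)-e(t)+e(0).$$

We use the following three estimates, valid for $t>t'$ (see the Appendix).

1. The functions $e$ and $\mu$ are bounded by $K$, and
$$|\mu(t)-\mu(t')|\le K\sqrt{1-C(t,t')}+K|H(t)-H(t')|.\tag{2.6}$$
2. The function $\tilde Q(t)=Q(t)+KTt$ is nondecreasing, and
$$1-C(t,t')\le3(t-t')\,[\tilde Q(t)-\tilde Q(t')+T].\tag{2.7}$$
3. However long the interval is,
$$Q(t)-Q(t')\ge-\epsilon(T),\qquad\epsilon(T)=\tfrac T2\ln(1+2K/T),\quad\epsilon(0)=0.\tag{2.8}$$

As in Ref. [4], the sample is prepared during a waiting time $t_w$ and then driven during a measurement time $\Delta t$ according to

$$H(t_w+s\Delta t)=h(s),\qquad0\le s\le1.$$

The path $h$ is a fixed Lipschitz function. By a *slow process* we mean a sequence of such experiments with

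$$\Delta t\to\infty,\qquad t_w/\Delta t\ \text{bounded},\qquad T\to0 .$$

The second condition places the process in the aging regime. No relation between $T$ and $\Delta t$ is required, and $T=0$ is allowed. The field during the preparation is arbitrary, provided that its total variation is $o(\Delta t)$.

## III. THE EQUATION OF STATE IN THE AGING REGIME

Define

$$H_c=\sqrt{\frac{p-2}{p-1}},\qquad g_*(H)=\min\left\{1,\frac1{\sqrt{H^2+1/k}}\right\},\qquad\mu_*=g_*+\frac1{g_*}.\tag{3.1}$$

For $H\le H_c$ we have $\mu_*=2$, the value at which the Hessian spectrum touches zero. The field $H_c$ is the known zero-temperature boundary of the glass phase [2]. We show in this section that $\mu$ follows $\mu_*(H)$.

### A. Bounds on the response

Put $\tilde R(t,t')=R(t,t')\exp\int_{t'}^t\mu$. Equation (2.1) becomes

$$\tilde R(t,t')=1+\int_{t'}^tdv\int_{t'}^vdu\,C(v,u)^{p-2}\tilde R(v,u)\tilde R(u,t').$$

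Iteration gives a series that is monotone in the kernel $C^{p-2}$ [13]. If the kernel is a constant $c^2$, the sum is $r(c(t-t'))$, where

$$r(\tau)=\frac1{2\pi}\int_{-2}^2d\lambda\,\sqrt{4-\lambda^2}\,e^{\lambda\tau}\le e^{2\tau}.$$

Taking for $c^2$ the minimum of $C^{p-2}$ on $[t',t]^2$, we obtain

$$r(c(t-t'))\le\tilde R(t,t')\le r(t-t').\tag{3.2}$$

The Laplace transform $g=\int_0^\infty e^{-\mu\tau}r(\tau)\,d\tau$ is finite if and only if $\mu\ge2$. In that case

$$g+1/g=\mu,\qquad0<g\le1.\tag{3.3}$$

### B. Lower bound on the multiplier

Let $t_f=t_w+\Delta t$, and let $V(t)$ be the total variation of the field up to time $t$. In a slow process

$$\vartheta=T+[1+V(t_f)]/t_f\to0 .$$

Since $e$ and $M$ are bounded, $\tilde Q(t_f)+V(t_f)\le K\vartheta t_f$. Put $L=\vartheta^{-1/4}$, and call a time $t\ge L$ *quiet* if

$$L\,[\tilde Q(t)-\tilde Q(t-L)+V(t)-V(t-L)+T]\le\vartheta^{1/4}.$$

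The time average of the left-hand side is at most $KL^2\vartheta=K\vartheta^{1/2}$. By Markov's inequality, all but a fraction $O(\vartheta^{1/4})$ of $[0,t_f]$ is quiet. On the window $[t-L,t]$ before a quiet time, Eqs. (2.6) and (2.7) show that $C\to1$ and that the variations of $H$ and $\mu$ vanish, all uniformly.

Choose one quiet time $t$ in each experiment. Pass to a subsequence along which $\mu(t)$, $H(t)$ and $M(t)$ converge, with limits $\bar\mu$, $\bar H$ and $\bar M$. By Eq. (3.2), $R(t,t-\tau)\to e^{-\bar\mu\tau}r(\tau)$ for each fixed $\tau$. The integrands in Eqs. (2.3) and (2.4) are nonnegative, so Fatou's lemma gives

$$\bar\mu\ge\frac pk\,g+\bar H\bar M,\qquad\bar M\ge\bar Hg,\tag{3.4}$$

where $g$ is the Laplace transform at $\bar\mu$. In particular $g$ is finite, and Eq. (3.3) applies. Combining the two inequalities with $p/k=1+1/k$, we find

$$g^{-2}\ge\bar H^2+1/k.\tag{3.5}$$

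Thus $g\le g_*(\bar H)$, and so $\bar\mu\ge\mu_*(\bar H)$. The quiet times were arbitrary, and the other times have vanishing density. Hence

$$\int_0^{t_f}(\mu_*-\mu)_+\,dt=o(t_f).\tag{3.6}$$

### C. Upper bound on the multiplier

The inequalities (3.4) can be strict only through the memory of the distant past. We show that a persistent excess of $\mu$ erases this memory. The argument is a form of Riesz's rising sun lemma.

Fix $\gamma>0$ and define

$$\Lambda(t)=\int_0^t(\mu-2-\gamma)\,du,\qquad\Lambda^+(t)=\max_{t'\le t}\Lambda(t').$$

Let $\mathcal P$ be the set of times in $[0,t_f]$ at which $\Lambda=\Lambda^+$. For $t\in\mathcal P$ and all $t'\le t$, Eq. (3.2) gives

$$R(t,t')\le e^{-[\Lambda(t)-\Lambda(t')]-\gamma(t-t')}\le e^{-\gamma(t-t')}.$$

For quiet times in $\mathcal P$, dominated convergence therefore turns (3.4) and (3.5) into equalities. Together with $g\le1$, this means $g=g_*(\bar H)$. Thus $\mu-\mu_*\to0$ uniformly on the quiet times of $\mathcal P$.

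The function $\Lambda^+$ is Lipschitz. Almost everywhere, its derivative equals $\Lambda'$ on $\mathcal P$ and zero outside $\mathcal P$. Since $\mu_*\ge2$,

$$\Lambda(t_f)\le\Lambda^+(t_f)=\int_{\mathcal P}(\mu-2-\gamma)\,dt\le\int_0^{t_f}(\mu_*-2)\,dt+o(t_f).$$

That is, $\int_0^{t_f}(\mu-\mu_*)\,dt\le\gamma t_f+o(t_f)$. As $\gamma$ is arbitrary, Eq. (3.6) gives $\int_0^{t_f}|\mu-\mu_*|\,dt=o(t_f)$. This is also $o(\Delta t)$, because $t_w/\Delta t$ is bounded.

It follows that $g=g_*$ in (3.4), apart from times of vanishing density. For $\bar H\le H_c$, the second inequality reads $\bar M\ge\bar H$. For $\bar H\ge H_c$ we have $\mu_*-(p/k)g_*=\bar H^2g_*$, so the two inequalities force $\bar M=\bar Hg_*$. We have shown the following.

**Result 1.** *In every slow process, $\mu-\mu_*(H)\to0$ in the mean over the measurement time. By Eq. (2.5), the equation of state*

$$p\,e+kHM+\mu_*(H)=0\tag{3.7}$$

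*holds in the same sense. So do the relations $M\ge H$ for $H\le H_c$ and $M=Hg_*(H)$ for $H\ge H_c$.*

## IV. THE WORK IN THE AGING REGIME; GENERAL RELATIONS

Equation (3.7) leaves one quantity undetermined below $H_c$. This parallels mixed models, whose marginal states cover a range of energies [14]. To parametrize this freedom, we introduce

$$\Theta(H)=\frac{p-2}p\left(\frac H{H_c}\right)^{p/k}\tag{4.1}$$

and the two functions

$$M_*(H)=\begin{cases}H_c\,(H/H_c)^{1/k},&H\le H_c,\\[2pt]H/\sqrt{H^2+1/k},&H\ge H_c,\end{cases}\qquad F(H)=\begin{cases}-2/p-\Theta(H),&H\le H_c,\\[2pt]-\sqrt{H^2+1/k},&H\ge H_c.\end{cases}\tag{4.2}$$

Direct substitution shows that

$$F'=-M_*,\qquad pF+kHM_*+\mu_*=0,\tag{4.3}$$

and that $\Theta=(k/p)HM_*$ and $\Theta'=M_*$ for $H\le H_c$.

### A. The Clausius relation

From now on, $W$ and $Q$ are counted from $t_w$ and regarded as functions of $s$. The works are uniformly Lipschitz. By Eq. (2.8), each heat lies within $\epsilon(T)$ of its own running maximum, which is nondecreasing and bounded.

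By the Arzelà-Ascoli and Helly theorems, every slow process has a subsequence along which $W$, $Q$ and $e$ converge at every $s$. The limit $Q$ is nondecreasing. All statements below hold for every such limit. When they determine the limit, the whole sequence converges.

Define the excess energy $D(s)=e(s)-F(h(s))$. By Eqs. (3.7) and (4.3), the magnetization converges in measure on the set where $h>0$, and

$$D=\frac kp\,h\,[M_*(h)-M]\quad\text{for almost every }s.\tag{4.4}$$

The set where $h=0$ does not contribute to the work, since $h'=0$ almost everywhere on it. The first law $de=-M\,dh-dQ$ thus passes to the limit and gives

$$dD=(M_*-M)\,dh-dQ.\tag{4.5}$$

Where $h>0$, Eq. (4.4) turns this into

$$dD=\frac pk\,\frac Dh\,dh-dQ .$$

Since $d\Theta/\Theta=(p/k)\,dh/h$, we obtain $d(D/\Theta)=-dQ/\Theta$. These are identities between Stieltjes integrals. They allow for jumps of $Q$, because $\Theta(h(s))$ is Lipschitz.

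For $h>0$ we define

$$\rho=1-D/\Theta(h).\tag{4.6}$$

Then $dQ=\Theta\,d\rho$. Moreover $M=\rho M_*$ almost everywhere. Below $H_c$ this is Eq. (4.4). Above $H_c$ it follows from Result 1, which gives $M=M_*$ and $D=0$.

### B. The range of $\rho$

Equation (4.5) implies

$$D(s)\le D(s')+\text{const}\times(s-s')\qquad(s'<s).\tag{4.7}$$

By Result 1 and Eq. (4.4), for almost every $s$,

$$D\le\Theta(h)\left[1-\min\{1,h/H_c\}^{(p-2)/k}\right].\tag{4.8}$$

The right-hand side is continuous, so Eq. (4.7) extends this bound to every $s>0$.

Next we show that $D(s)\ge0$ for every $s$. Stop the path at $s$, continue it by a linear ramp to $H_c$, and add a pause at $H_c$, each lasting $\Delta t$. (We may assume $H_{\max}\ge H_c$.) This is again a slow process, and by causality it has the same $D(s)$. During the pause $D=0$ almost everywhere.

If $h(s)>0$, the ratio $D/\Theta$ is nonincreasing along the continuation, and so $D(s)\ge0$. If $h(s)=0$, this argument applies at all slightly later times, and Eq. (4.7) gives $D(s)\ge0$. We arrive at the main result.

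**Result 2.** *In every slow process, on each interval where $h>0$,*

$$e=F(h)+(1-\rho)\,\Theta(h),\qquad M=\rho\,M_*(h),\qquad dQ=\Theta(h)\,d\rho\ge0 .\tag{4.9}$$

*The relation for $M$ holds almost everywhere. For $s>0$,*

$$\min\{1,h/H_c\}^{(p-2)/(p-1)}\le\rho\le1,\tag{4.10}$$

*and $e=F(0)$ wherever $h=0$. The work on an arbitrary path is*

$$W=F(h(1))-F(h(0))+\int(1-\rho)\,M_*(h)\,dh.\tag{4.11}$$

### C. The principle of minimum work

Consider any sequence of experiments with $T\to0$, of arbitrary speed and duration, that ends at a field $H_1$. We may regard the whole experiment as the preparation for a slow process, by choosing $\Delta t$ much larger than its duration and the total variation of its field. The inequality $D(0)\ge0$ then says that the final energy is at least $F(H_1)-o(1)$. The work is the energy change plus the heat, and the heat is at least $-\epsilon(T)$. Hence:

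**Result 3.** *Let a sample at field $H_0$ have the limiting excess energy $D_0$. Every operation from $H_0$ to $H_1$, fast or slow, satisfies*

$$\liminf W\ge F(H_1)-F(H_0)-D_0.\tag{4.12}$$

The function $-F$ coincides with the algorithmic threshold of Ref. [9]. The inequality $e\ge F$ is thus the analogue of that known bound for a driven system, obtained here by a thermodynamic argument.

A zero-field-cooled sample with $t_w\to\infty$ has $D_0=0$. This follows by applying Result 2 to the waiting period, and it recovers the threshold energy $-2/p$ of Refs. [1,8]. Consequently, no cycle of the field extracts work from such a sample, whatever its speed and amplitude.

## V. THE WORK IN THE AGING REGIME; FIELD-ANNEALED AND ZERO-FIELD-COOLED SAMPLES

### A. Field-annealed samples

We call a sample *field-annealed* if it is prepared by lowering the field linearly from $H_c$ to $H_0>0$ in a diverging time, with an optional pause afterwards.

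Apply Result 2 to this ramp. Equation (4.10) gives $\rho\to1$ as $s\to0^+$. Since $\rho$ can neither decrease nor exceed 1, it equals 1 on the whole ramp. During the pause the energy can neither rise by more than $\epsilon(T)$ nor fall below $F(H_0)-o(1)$. Hence $D_0=0$. A subsequent slow process starts with $\rho=1$ and keeps this value as long as the field is positive.

**Result 4.** *For a field-annealed sample and every slow path with $h>0$, monotone or not,*

$$e=F(h),\qquad M=M_*(h),\qquad Q=0,\qquad W=F(h(1))-F(h(0)).\tag{5.1}$$

*The work is path-independent and equals the minimum allowed by Result 3.*

The glass thus has an exactly reversible branch in the aging regime. On it $M\propto H^{1/(p-1)}$, and the work between weak fields scales as $H^{p/(p-1)}$ rather than $H^2$. There is no conflict with Ref. [4], where the amplitude is sent to zero before the times are sent to infinity.

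Result 4 also shows that ordinary relaxational dynamics attains the algorithmic threshold at every field, if the field is lowered slowly. By homogeneity, lowering the field is equivalent to inflating the sphere at fixed field. The mechanism is therefore related to Subag's algorithm, which builds a solution on spheres of growing radius [10].

### B. Path dependence

Now take any sample. Let the field increase strictly from $H_0\ge0$ to $H_1\le H_c$ and then decrease strictly back to $H_0$. Leaving the field at $H_0$ costs no work, so a nonzero work $W_{\rm loop}$ on this loop is path dependence.

Denote the two branches by arrows. Equation (4.9) gives

$$W_{\rm loop}=\int_{H_0}^{H_1}(M_\downarrow-M_\uparrow)\,dH=\int_{H_0}^{H_1}(\rho_\downarrow-\rho_\uparrow)\,d\Theta.\tag{5.2}$$

If $\rho_1$ is the value at the turning point, then $\rho_\uparrow\le\rho_1\le\rho_\downarrow$. Hence $W_{\rm loop}\ge0$, with equality exactly when $\rho$ is constant inside the loop.

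For a loop from $H_0=0$, define the susceptibility

$$\chi=\operatorname*{ess\,sup}_{0<H<H_1}M_\uparrow(H)/H\ \ge1 ,$$

and suppose that it is finite. Equation (4.10) at the turning point gives $M_\downarrow\ge H_1(H/H_1)^{1/k}$. This exceeds $\chi H$ for $H<H_2=H_1\chi^{-k/(k-1)}$. The integrand of Eq. (5.2) is nonnegative, so we may keep only this range:

$$W_{\rm loop}\ge\int_0^{H_2}\left[H_1\left(\frac H{H_1}\right)^{1/k}-\chi H\right]dH=\left(\frac kp-\frac12\right)\chi H_2^2 .$$

**Result 5.** *A slow loop below $H_c$ costs nonnegative work. The work vanishes if and only if $M/H^{1/(p-1)}$ is constant almost everywhere on the loop. For a loop from zero field with finite $\chi$,*

$$W_{\rm loop}\ge\frac{p-2}{2p}\,\chi^{-p/(p-2)}H_1^2>0,\tag{5.3}$$

*whatever the time dependence of the field on the two branches.*

A finite susceptibility is therefore incompatible with path independence. On the rising branch of a zero-field-cooled sample, Eq. (2.3) gives

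$$M(t)\le H(t)\int_{t_w}^tR(t,u)\,du .$$

Any uniform bound on the integrated response during the ramp thus implies Eq. (5.3). The generalized FDT with a nonzero effective temperature, as postulated in Ref. [4], would provide such a bound, but much less is needed.

The path dependence is exhausted by repeated cycling away from zero field. For $H_0>0$, the work in one loop is at most $\Theta(H_1)-\Theta(H_0)$ times the increase of $\rho$ in that loop. Since $0\le\rho\le1$, the works in any number $n$ of successive loops satisfy

$$\sum_{j=1}^nW_{\rm loop}^{(j)}\le\Theta(H_1)-\Theta(H_0).\tag{5.4}$$

Hence no sample has a persistent slow hysteresis loop in $0<H\le H_c$.

### C. An estimate of the loop

This subsection is an illustration that relies on an ansatz, and nothing above depends on it. Suppose that the rising branch of a zero-field-cooled sample follows the usual one-scale aging solution in a field [5]. At $T=0$ that solution is parametrized by the long-time overlap $q_0\in[0,1]$:

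$$\frac MH=\frac{k(1-q_0)}{1-q_0^k},\qquad q_0=\left(\frac MH\right)^2\left(H^2+\frac{q_0^k}k\right).$$

For $p=3$ this gives $M=2H/(1+q_0)$ and $H^2=q_0(1+q_0^2)/4$, so that

$$\rho^4=1-\left(\frac{1-q_0}{1+q_0}\right)^4 .$$

This increases from 0 to 1, as Result 2 requires. For the loop $0\to H_c\to0$, the falling branch is exactly $M_*$, and Eq. (5.2) gives

$$W_{\rm loop}=\frac13-\left(\ln2-\frac38\right)=\frac{17}{24}-\ln2\approx0.015 .$$

Here $\chi=2$, for which the bound (5.3) is $1/96\approx0.010$.

## VI. DISCUSSION AND CONCLUSIONS

We have derived thermodynamic relations for slow processes of finite amplitude in the aging $p$-spin glass directly from its equations of motion. Two variables, $H$ and $\rho$, determine the energy and the magnetization. The heat is $\Theta\,d\rho$, and $\rho$ never decreases at positive field. Note that $\Theta$ is an integrating factor fixed by the field, and not the effective temperature of the generalized FDT.

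These relations extend Ref. [4] in three ways. The slow work is given by Eq. (4.11) at all amplitudes and without a hypothesis on the form of aging. The principle of minimum work, obtained there in the quasiequilibrium regime, holds in the aging regime for field-annealed samples, with the explicit state function $F$. Finally, path dependence has a necessary and sufficient condition, which shows that it is a property of the preparation and the path as well as of the model.

The derivation has limits. It covers the pure spherical model, nonnegative fields and the limit $T\to0$, whereas the linear-response argument of Ref. [4] applies to a wider class of systems at finite temperature.

We have also not proved that $\chi$ is finite for a zero-field-cooled sample. Results 1–5 stand as stated without this fact, but the strict positivity of the loop work for that particular sample depends on it. The only alternative to path dependence that our results allow is a singular rising branch $M\propto H^{1/(p-1)}$, contrary to the aging solution of Refs. [1,5]. Excluding it, and determining how fast $\rho$ grows on a rising branch, remain open problems.

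## APPENDIX: DERIVATION OF THE ESTIMATES (2.6)–(2.8)

We work at finite $N$ and fixed couplings, and then let $N\to\infty$. Except with a probability exponentially small in $N$, the Hamiltonian satisfies [8,9]

$$|\mathcal H|\le KN,\qquad|\partial_\sigma\mathcal H|\le K\sqrt N,\qquad\|\partial_\sigma^2\mathcal H\|\le K$$

throughout the ball $|\sigma|^2\le N$. Let $\nabla$ and $\nabla^2$ denote the gradient and the Laplacian on the sphere. Then $|\nabla^2\mathcal H|\le KN$.

### 1. The multiplier

These bounds and Eq. (2.5) show that $e$ and $\mu$ are bounded. The quantities $\mathcal H_J/N$ and $\sum_i\sigma_i/N$ are Lipschitz functions of $\sigma/\sqrt N$, and

$$N^{-1}\langle|\sigma(t)-\sigma(t')|^2\rangle=2[1-C(t,t')].$$

The Cauchy-Schwarz inequality now gives Eq. (2.6).

### 2. The displacement

In Itô form, with $P$ the projection onto the tangent space and $B$ a standard Brownian motion, the dynamics is

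$$d\sigma=-\nabla\mathcal H\,dt-T(1-1/N)\,\sigma\,dt+\sqrt{2T}\,P\,dB .$$

Itô's formula gives

$$N\dot Q=\langle|\nabla\mathcal H|^2\rangle-T\langle\nabla^2\mathcal H\rangle.\tag{A1}$$

Hence $N^{-1}\langle|\nabla\mathcal H|^2\rangle\le\dot Q+KT$, so that $\tilde Q$ is nondecreasing. Put $\tau=t-t'$. Estimating the three terms of the displacement separately, we find

$$2[1-C(t,t')]\le3\left\{\tau\,[Q(t)-Q(t')+KT\tau]+T^2\tau^2+2T\tau\right\}.$$

For $T\le1$, this gives Eq. (2.7) after $K$ is increased by 1.

### 3. The absorbed heat

At $T=0$, Eq. (2.8) follows from Eq. (A1). For $T>0$, let $f$ be the density of $\sigma(t)$ relative to the uniform probability measure on the sphere. Define

$$I=\frac1N\int f\ln f\ge0,\qquad\Phi=\frac1N\int\frac{|\nabla f|^2}f .$$

The Fokker-Planck equation gives

$$\dot I=N^{-1}\langle\nabla^2\mathcal H\rangle-T\Phi\le K-T\Phi.\tag{A2}$$

From Eqs. (A1) and (A2), with an integration by parts,

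$$N(\dot Q-T\dot I)=\int f\,|\nabla\mathcal H+T\nabla\ln f|^2\ge0 .$$

Thus $Q(t)-Q(t')\ge-TI(t')$, and it remains to bound $I$.

On the unit sphere of dimension $n>2$ with the uniform probability measure, the sharp Sobolev inequality is [15]

$$\|u\|_{2n/(n-2)}^2\le\|u\|_2^2+\frac4{n(n-2)}\|\nabla u\|_2^2 .$$

For $\|u\|_2=1$, Jensen's inequality gives $\int u^2\ln u^2\le\frac n2\ln\|u\|^2_{2n/(n-2)}$. Take $n=N-1$ and $u=\sqrt f$. After rescaling to the unit sphere, $\|\nabla u\|_2^2=N^2\Phi/4$. Therefore $I\le\frac12\ln(1+2\Phi)$ for $N\ge8$.

Equation (A2) becomes $\dot I\le K-\frac T2(e^{2I}-1)$. Since $I(0)=0$, we have $I\le\frac12\ln(1+2K/T)$ at all times, which proves Eq. (2.8).
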